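\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}\newcommand{\bp}{\mathbf p}\newcommand{\bP}{\mathbf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
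\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The optimal sector of purity]{Fourier-Laplace transform of a variation of polarized complex Hodge structure:\\ the optimal sector of purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sabbah, the Fourier-Laplace transform of a variation of polarized Hodge structure on the punctured line defines a pure polarized twistor structure at every scale $\beta>0$. We let $\beta$ vary in the slit complex plane. For Hodge degrees in $\{0,\dots,\ell\}$, we prove purity when $|\arg\beta|\le 2\pi/(\ell+2)$ and positivity when $|\arg\beta|\le\pi/(\ell+1)$, and we show that both ranges are exact.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a variation of polarized complex Hodge structure on the complement of a finite set $P$ in the affine line with coordinate $t$. Its Fourier-Laplace transform lives on the dual line, with coordinate $\tau=\theta^{-1}$. The Hodge filtration produces a free $\CC[\theta]$-module $G_0$ of finite rank, the Brieskorn lattice. The polarization produces a sesquilinear pairing $\widehat k$ on $G_0$, whose values are real analytic functions of $\tau\neq0$. On the circle $\tau\bar\tau=\beta$, this pairing is the transition matrix of a vector bundle $\cT_\beta$ on $\PP^1$.

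Sabbah proved \cite[Main Theorem and Cor.~3.15]{Sab08} that $\cT_\beta$ is \emph{pure and polarized} for every $\beta>0$: it is trivial, and the form $h_\beta$ it induces on $G_0/\theta G_0$ is positive definite. In the language of \cite{CV91,Her03}, $h_\beta$ is a solution of the $tt^*$ equation with no singularity on the positive half-line. Since $\widehat k$ is real analytic, $\cT_\beta$ is also defined for $\beta\in\CC\smallsetminus\RR_{\le0}$, and $h_\beta$ is holomorphic wherever $\cT_\beta$ stays trivial.

\begin{question}
For which complex $\beta$ does the conclusion of Sabbah's theorem remain true?
\end{question}

One might hope for the whole slit plane. This is correct for unitary variations and false in general. Main Theorem~\ref{th:main} gives the exact answer for variations whose Hodge degrees lie in $\{0,\dots,\ell\}$.
\begin{enumerate}
\item The bundle $\cT_\beta$ is trivial for all such variations \emph{if and only if} $|\arg\beta|\le2\pi/(\ell+2)$. Neither the rank, nor $P$, nor the monodromy enters the bound.
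\item The form $\beta^{(1-\ell)/2}h_\beta$ has positive definite Hermitian part for all such variations \emph{if and only if} $|\arg\beta|\le\pi/(\ell+1)$. As a consequence, $\beta h_\beta$ is a Nevanlinna function of $\beta^{\ell+1}$ (Corollary~\ref{cor:pick}).
\item Both results rest on a criterion for each individual variation (Theorem~\ref{th:criterion}): for $\re r>0$, the bundle $\cT_{r^2}$ is trivial exactly when the operator $-\partial\db+(\Phi^*-r)(\Phi-r)$ is invertible, where $\Phi$ is the Higgs field. This uses no twistor $\mathcal D$-modules, and it reproves the case $\beta>0$.
\item The counterexamples to purity (\S\ref{sec:optimal}) have all Hodge numbers equal to one and very many punctures. They imitate, on a disc, a flat bundle with constant Higgs field.
\end{enumerate}
In \S\ref{sec:tame} we deduce that the Brieskorn lattice of a cohomologically tame function in $n+1$ variables is pure for $|\arg\beta|\le2\pi/(n+2)$.

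The later work on Sabbah's theorem that we know of keeps $\beta$ real. The limits $\beta\to0,\infty$ are determined in \cite{Sab10}, and Stokes matrices with positive semi-definite Hermitian part are treated in \cite{HS11}. Mochizuki extends the positivity to wild harmonic bundles \cite{Moc11} and proves a converse \cite{Moc21}. For the radial sinh-Gordon equation, which belongs to the case $\ell=0$, the absence of poles in $\re r>0$ can be read from the explicit solutions of McCoy, Tracy and Wu \cite{MTW77}. Hitchin's equations with independent holomorphic and antiholomorphic data are studied on closed surfaces in \cite{ES25}.

Several ideas below are borrowed. Multivalued solutions of the massive Laplace equation were linked to isomonodromy by Sato, Miwa and Jimbo \cite{SMJ79}. The relation between a Laplacian and the cohomology of a bundle on twistor lines is classical for instantons \cite{Hit80}. The use of $L^2$ harmonic forms follows \cite{Zuc79,Sim92,Sab04}. The constant $\cos(\pi/(\ell+2))$ is the one in the Haagerup--de~la~Harpe inequality \cite{HH92}. The positivity argument is modelled on the analytic continuation method for composite media \cite{GP83}. In \S\ref{sec:optimal} we build a Dirichlet wall out of many small obstacles, as in \cite{RT75}, using the magnetic Hardy inequality of \cite{LW99}.

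\section{The basic correspondence with a complex parameter}\label{sec:basic}

\subsection{Variations and their lattices}
Set $X=\CC\smallsetminus P$. Sesquilinear pairings are linear in the first variable. A \emph{variation of length $\le\ell$} is a $C^\infty$ Hermitian bundle $(H,h)$ on $X$, with an orthogonal decomposition $H=\bigoplus_{p=0}^\ell H^p$ and a flat connection
\[
D=(\partial+\Phi)\,dt+(\db+\Phi^*)\,d\bar t .
\]
Here $D_h=\partial\,dt+\db\,d\bar t$ is a unitary connection preserving each $H^p$, and $\Phi H^p\subset H^{p-1}$. The polarization is the flat form $k=\bigoplus_p(-1)^ph_{|H^p}$. Flatness of $D$ means
\begin{equation}\label{eq:flat}
[\db,\Phi]=0,\qquad[\partial,\Phi^*]=0,\qquad[\partial,\db]=[\Phi^*,\Phi].
\end{equation}
We write $\bp$ for multiplication by $p$ on $H^p$. We set $F^p=\bigoplus_{q\ge p}H^q$, $V=\ker(\db+\Phi^*)$ and $\nabla=\partial+\Phi$.

Let $x$ be a local coordinate at a point of $P\cup\{\infty\}$. The Deligne lattices $V^b$ and $V^{>b}$ are those on which the residue has eigenvalues in $[b,b+1)$ and $(b,b+1]$ respectively. Let $\Lambda$ be the $\CC[t]$-module of sections of $V$ which belong to $V^{>-1}$ along $P$ and have moderate growth at infinity, and put $\Lambda^p=\Lambda\cap F^p$. We use the following results of Schmid \cite{Sch73}, proved for complex variations in \cite{Sim90,SS22}. Here $\eps>0$ is arbitrary.
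\begin{itemize}
\item[(S1)] At each point of $P\cup\{\infty\}$ we have $|\Phi\,dt|\le C|dx|/|x\log|x||$.
\item[(S2)] A local section of $V^b$ has norm $O(|x|^{b-\eps})$. A single-valued horizontal section is bounded.
\item[(S3)] Projection to $H^p$ identifies $\Lambda^p/\Lambda^{p+1}$ with a free $\CC[t]$-module $\Gamma^p$ of $\db$-holomorphic sections of $H^p$. A basis of $\Gamma=\bigoplus_p\Gamma^p$ is a frame of $H$ on $X$, and both it and its dual have moderate growth at infinity. Near a point of $P$, the module $\cO\otimes\Gamma$ has a basis $(e_i)$ with
\[
|e_i|=O(|x|^{b_i-\eps}),\qquad|e_i^\vee|=O(|x|^{-b_i-\eps}),\qquad-1<b_i\le0.
\]
\end{itemize}
Statement (S3) follows from the nilpotent orbit theorem, which extends each $F^p$ as a subbundle of the Deligne lattices. One applies (S2) to a basis adapted to both filtrations and to its dual.

\subsection{The gluing}
We first recall the construction of \cite[\S1 and \S3]{Sab08}. Let $M=\CC[t]\langle\partial_t\rangle\Lambda$ be the minimal extension, where $\partial_t$ acts by $\nabla$. Put $G=M[\partial_t^{-1}]$, $\tau=\partial_t$ and $\theta=\tau^{-1}$, and use the same letter for an element of $M$ and its image in $G$. The Brieskorn lattice is
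\[
G_0=\sum_{p=0}^\ell\CC[\theta]\,\tau^p\Lambda^p\subset G .
\]
It is free over $\CC[\theta]$, of rank $\mu$ say, and stable under $t=\theta^2\partial_\theta$.

For $m,n\in\Lambda$, let $\widehat k(m,n)$ be the Fourier transform of the locally integrable function $k(m,n)$, with kernel $e^{\bar t\bar\tau-t\tau}dA/\pi$, where $dA$ is the Lebesgue measure. On $\tau\ne0$, this extends to $G$ by the rules $\widehat k(\tau g,n)=\tau\widehat k(g,n)$ and $\widehat k(g,\tau n)=-\bar\tau\widehat k(g,n)$. The result is a flat nondegenerate pairing between the fibres of $G$ at $\tau$ and $-\tau$. So, in a basis $g_1,\dots,g_\mu$ of $G_0$, its matrix is $Y(\tau)\,S\,{}^t\overline{Y(-\tau)}$, with $Y$ a multivalued invertible holomorphic matrix and $S$ a constant invertible one.

In this expression, substitute $\tau=1/\theta$ and $\bar\tau=\beta\theta$. The resulting matrix $C_\beta(\theta)$ is single-valued in $\theta$ for $\beta>0$, hence for all $\beta$ by analytic continuation. It is holomorphic and invertible for $\theta\in\CC^*$ and $\beta\in\CC\smallsetminus\RR_{\le0}$.

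\begin{definition}
Let $\cT_\beta$ be the vector bundle on $\PP^1$ with transition matrix $C_\beta$. It is trivial if and only if $C_\beta=C^+C^-$, with $C^+$ holomorphic and invertible on $\CC$ and $C^-$ holomorphic and invertible on $\PP^1\smallsetminus\{0\}$. In this case, $h_\beta$ denotes the sesquilinear form on $G_0/\theta G_0$ with matrix $C^+(0)C^-(\infty)$.
\end{definition}

The form $h_\beta$ depends neither on the factorization nor on the basis. Triviality is an open condition on $\beta$, and the factors can locally be chosen holomorphic in $\beta$ \cite[\S I.5]{Sab07}. For $\beta=1$ we recover the twistor structure of \cite{Sab08}, and for $\beta>0$ its rescalings. A shift of the Hodge degrees only multiplies $C_\beta$ by a power of $\beta$.

\subsection{Purity and positivity in a sector}

\begin{maintheorem}\label{th:main}
Let $\ell\ge0$ and $\beta\in\CC\smallsetminus\RR_{\le0}$.
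\begin{enumerate}
\item If $|\arg\beta|\le2\pi/(\ell+2)$, then $\cT_\beta$ is trivial for every variation of length $\le\ell$.
\item If $|\arg\beta|\le\pi/(\ell+1)$, then moreover $\re\bigl(\beta^{(1-\ell)/2}h_\beta(g,g)\bigr)>0$ for every nonzero $g\in G_0/\theta G_0$.
\item If $|\arg\beta|>2\pi/(\ell+2)$, there is a variation with $H^0,\dots,H^\ell$ of rank one for which $\cT_\beta$ is not trivial. If $|\arg\beta|>\pi/(\ell+1)$, there is a variation of rank one and length $\le\ell$ for which $\cT_\beta$ is trivial and the inequality in \textup{(2)} fails.
\end{enumerate}
\end{maintheorem}

For $\ell=0$, statements (1) and (2) hold on the whole slit plane. Without twistor language, (1) says that $\cO(\CC)\otimes G_0$ has two bases which are dual to each other for the pairing $C_\beta$. For $\beta>0$, (2) says that they can be taken equal.

\begin{corollary}\label{cor:pick}
There is a unique finite measure $\nu$ on $[0,\infty]$, with values in the positive semi-definite Hermitian forms on $G_0/\theta G_0$, such that
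\[
\beta h_\beta=\int_{[0,\infty]}\frac{(1+\lambda)\,\beta^{\ell+1}}{\lambda+\beta^{\ell+1}}\,d\nu(\lambda)\qquad\text{for }|\arg\beta|<\frac{\pi}{\ell+1}.
\]
\end{corollary}

\begin{examples}\label{ex}\leavevmode
\begin{enumerate}
\item The Main Theorem of \cite{Sab08} also allows direct summands supported at a point $c$. A summand of this kind of rank one has gluing function $\beta^pe^{\bar c\beta\theta-c/\theta}$ for some $p\in\ZZ$, which factorizes for every $\beta$. So such summands do not affect purity.
\item Take $P=\{0\}$ and $H=H^p$ of rank one, with a generator $m$ satisfying $t\nabla m=bm$ and $|m|=|t|^b$, where $-1<b<0$. The Fourier transform of $|t|^{2b}$ is a positive multiple of $|\tau|^{-2b-2}$. Hence, in the basis $\tau^pm$, $C_\beta=h_\beta$ is a positive multiple of $\beta^{e}$ with $e=p-b-1$. Every non-integer $e\in(-1,\ell)$ occurs. If $|\arg\beta|>\pi/(\ell+1)$, we can choose $e$ such that $(e+\frac{1-\ell}2)\arg\beta\in(\pi/2,\pi)$. This proves the second half of Theorem~\ref{th:main}(3).
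\end{enumerate}
\end{examples}

\section{A quadratic pencil of Laplace operators}\label{sec:pencil}

From now on $\beta=r^2$, with $\re r>0$ and $\varphi=\arg r$. Norms $\|\cdot\|$ and products $\ip\cdot\cdot$ are those of $L^2(X,dA/\pi)$.

\subsection{The energy}
Let $W$ be the space of sections $f$ of $H$ with $f,\partial f,\db f\in L^2$. Kato's inequality $\bigl|d|f|\bigr|\le|D_hf|$ gives $|f|\in H^1(\CC)$. By Hardy's inequality, $|f|/|x\log|x||$ is then square integrable near $P$. Therefore $\Phi$ and $\Phi^*$ are bounded from $W$ to $L^2$, by (S1). Moreover $C^\infty_c(X,H)$ is dense in $W$, as one sees with cut-offs of the form $\chi(\log|\log|x||-j)$. Integrating by parts and using \eqref{eq:flat}, we get
\begin{equation}\label{eq:energy}
E(f):=\|\db f\|^2+\|\Phi f\|^2=\|\partial f\|^2+\|\Phi^*f\|^2
=\tfrac14\|D_hf\|^2+\tfrac12\bigl(\|\Phi f\|^2+\|\Phi^*f\|^2\bigr).
\end{equation}
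The same cut-offs, with \eqref{eq:energy}, give a criterion which we use without further comment: an $L^2$ section which is bounded near $P$ belongs to $W$ as soon as one of $\partial f$, $\db f$ is in $L^2$.

\subsection{The operators}
We regard a pair $\alpha=(\alpha',\alpha'')$ of sections as a $1$-form, and we define
\begin{align*}
D''_rf&=\bigl((\Phi-r)f,\ \db f\bigr),&D''_r\alpha&=\db\alpha'-(\Phi-r)\alpha'',\\
D'_rf&=\bigl(\partial f,\ (\Phi^*-r)f\bigr),&D'_r\alpha&=(\Phi^*-r)\alpha'-\partial\alpha''.
\end{align*}
The index $r$ is dropped when it is clear. By \eqref{eq:flat}, we have $D'D'=D''D''=0$ and $D'D''=-D''D'=L_r$, where
\[
L_r=-\partial\db+(\Phi^*-r)(\Phi-r)=-\db\partial+(\Phi-r)(\Phi^*-r).
\]
For $f\in W$ we have $\ip{L_rf}f=E(f)+r^2\|f\|^2-2r\re\ip{\Phi f}f$. The adjunction formulas are
\begin{equation}\label{eq:adj}
\ip{D''_rf}\alpha=\ip f{D'_{\bar r}\alpha},\qquad\ip{D'_rf}\alpha=-\ip f{D''_{\bar r}\alpha}.
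\end{equation}
Since $\Phi$ is nilpotent, $\Phi-r$ and $\Phi^*-r$ are pointwise invertible. In particular $D'$ and $D''$ are injective on sections.

A \emph{weight} is a real function $\rho$ on $\CC$ with Lipschitz constant $\kappa<2\re r$. Put $L^2_\rho=e^{-\rho}L^2$ and $W_\rho=e^{-\rho}W$, and let $W'_\rho$ be the antidual of $W_{-\rho}$. We use the indices $+$ and $-$ for the weights $\pm\kappa|t|$, with $\kappa$ as close to $2\re r$ as needed.

\begin{lemma}\label{lem:weights}
For every weight $\rho$, the operator $L_r:W_\rho\to W'_\rho$ is Fredholm of index zero. Its kernel $K_r$ and the space $\cH_r=\{\alpha\in L^2_\rho\mid D'\alpha=D''\alpha=0\text{ on }X\}$ do not depend on $\rho$.
\end{lemma}

\begin{proof}
Denote also by $E$ the Hermitian form attached to \eqref{eq:energy}. For $f\in W$,
\[
E(e^{-\rho}f,e^\rho f)=E(f)-\tfrac14\|f\,d\rho\|^2+iI,\qquad I\in\RR,\quad|I|\le\kappa E(f)^{1/2}\|f\|.
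\]
Hence the real part of $e^{-i\varphi}\bigl(E(e^{-\rho}f,e^\rho f)+r^2\|f\|^2\bigr)$ is at least
\[
\cos\varphi\,\Bigl(E(f)-\kappa|\tan\varphi|\,E(f)^{1/2}\|f\|+(|r|^2-\kappa^2/4)\|f\|^2\Bigr).
\]
This is coercive because $\kappa<2|r|\cos\varphi$. The remaining term $r(\Phi+\Phi^*)$ is compact from $W$ to its antidual. Indeed, $\Phi$ tends to zero at infinity, and $W\to L^2_{\mathrm{loc}}(\CC)$ is compact by Rellich's theorem on $X$ and the $H^1$ bound on $|f|$. So the index is zero.

Let $d_\pm(r)$ be the dimension of the kernel on $W_\pm$. We have $d_+(r)\le d_-(r)$ by inclusion, and $d_\pm(r)=d_\mp(\bar r)$ by duality. So these four numbers are equal, and the kernel does not depend on the weight.

Let $\alpha\in L^2_-$ be killed by $D'$ and $D''$, and set $f=(\Phi-r)^{-1}\alpha'$. Then $D''f=\alpha$ and $L_rf=0$ on $X$. Let $\psi$ be a cut-off which vanishes near $P$ and equals $1$ near infinity. Then $\psi f\in W_-$, and $L_r(\psi f)$ has compact support and is orthogonal to $K_{\bar r}$. It therefore equals $L_rf_1$ for some $f_1\in W_+$. Thus $\psi f\in f_1+K_r\subset W_+$, and $\alpha\in L^2_+$.
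\end{proof}

\subsection{Invertibility in a sector}
Let $J$ be the adjacency matrix of the path with vertices $0,\dots,\ell$, and put $\omega=\pi/(\ell+2)$. The eigenvalues of $J$ are $2\cos j\omega$, for $1\le j\le\ell+1$.

\begin{proposition}\label{prop:sector}
If $\re r>0$ and $|\arg r|\le\omega$, then $K_r=0$.
\end{proposition}

\begin{proof}
Let $f=\sum_pf_p\in K_r$. Put $x_p=|r|^{1/2}\|f_p\|$ and $y_p=|r|^{-1/2}E(f_p)^{1/2}$. The first two expressions in \eqref{eq:energy} give
\[
|\ip{\Phi f_p}{f_{p-1}}|\le y_px_{p-1},\qquad|\ip{\Phi f_p}{f_{p-1}}|=|\ip{f_p}{\Phi^*f_{p-1}}|\le x_py_{p-1}.
\]
Taking the real part of $r^{-1}\ip{L_rf}f=0$, we find
\[
\cos\varphi\,(|x|^2+|y|^2)=2\re\sum_p\ip{\Phi f_p}{f_{p-1}}\le Jx\cdot y\le\cos\omega\,(|x|^2+|y|^2).
\]
Hence $f=0$ if $|\varphi|<\omega$, which settles the case $\ell=0$.

Suppose that $\ell\ge1$, $|\varphi|=\omega$ and $f\neq0$. Then all the inequalities are equalities. So $x+y$ is an eigenvector of $J$ for its largest eigenvalue, and every $f_p$ is nonzero. Moreover $\|\Phi f_\ell\|^2=E(f_\ell)$, that is, $\db f_\ell=0$. By Lemma~\ref{lem:weights} and (S3), the coordinates of $f_\ell$ in a basis of $\Gamma^\ell$ are holomorphic and decay faster than any power of $|t|$. They vanish, which is a contradiction.
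\end{proof}

By the analytic Fredholm theorem, the set $Z=\{r\mid K_r\ne0\}$ is discrete in the right half-plane, and $L_r^{-1}$ is meromorphic. The set $Z$ is stable under conjugation and contains no real point.

\subsection{The harmonic projector}
For $r\notin Z$, define on pairs in $L^2_\rho$
\[
\Pi_r=1-D''L_r^{-1}D'+D'L_r^{-1}D''.
\]
The relations between $D'$, $D''$ and $L_r$ show that $\Pi_r$ is a bounded projector onto $\cH_r$, with kernel $D'W_\rho+D''W_\rho$. It is holomorphic in $r$ and compatible with changes of weight. By \eqref{eq:adj},
\[
\ip{\Pi_r\eta}\gamma=\ip\eta\gamma\qquad\text{for }\gamma\in\cH_{\bar r}.
\]
In particular the pairing between $\cH_r$ and $\cH_{\bar r}$ is nondegenerate. For $z\in\CC$, set $D_z=D''+zD'$. Then
\begin{equation}\label{eq:hodge}
D_z\eta=0\quad\Longrightarrow\quad\eta=\Pi_r\eta+D_zL_r^{-1}D'\eta .
\end{equation}

\section{Proof of purity and positivity}\label{sec:proof}

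\begin{theorem}\label{th:criterion}
For $\re r>0$, the bundle $\cT_{r^2}$ is trivial if and only if $K_r=0$.
\end{theorem}

Together with Proposition~\ref{prop:sector}, this gives Theorem~\ref{th:main}(1). We use the twistor coordinate $z=r\theta$.

\subsection{The forms attached to the Brieskorn lattice}
For $z\neq0$ and a local section $w$ of $V$, a direct computation gives
\begin{equation}\label{eq:exact}
D_z\bigl(z^{\bp}w\,e^{zr\bar t}\bigr)=r\bigl(z^{\bp}(\theta\nabla-1)w\,e^{zr\bar t},\,0\bigr).
\end{equation}
The formula for the first component holds for any smooth $w$.

Given an expression $g=\sum_j\theta^jm_j\in G$ with $m_j\in\Lambda$, put
\[
\eta_g(z)=\Bigl(\sum_j(z/r)^jz^{\bp}m_j\,e^{zr\bar t},\ 0\Bigr).
\]
For $0<|z|<2\re r/|r|$, this form belongs to $L^2_-$ and satisfies $D_z\eta_g(z)=0$. If $g\in G_0$, we choose an expression with $m_{-p}\in\Lambda^p$ for all $p\geq0$. Then $\eta_g$ is holomorphic at $z=0$, and
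\begin{equation}\label{eq:etazero}
\eta_g(0)=(r^{\bp}e,0),
\end{equation}
where $e\in\Gamma$ is the sum of the $H^p$-components of the $m_{-p}$. Every $e\in\Gamma$ arises in this way.

\begin{lemma}\label{lem:welldef}
If $\sum_j\theta^jm_j=0$ in $G$, then the corresponding form lies in $D_zW_-$ for $0<|z|<2\re r/|r|$.
\end{lemma}

\begin{proof}
We may assume that only indices $j\geq0$ occur. For large $N$ we have $\sum_j\nabla^{N-j}m_j=0$ in $M$. Set $w_j=\sum_{i\le j}\nabla^{j-i}m_i$, so that $w_{-1}=w_N=0$ and $\nabla w_{j-1}=w_j-m_j$.

On germs at a point of $P$, the map $\nabla:V^{>0}\to V^{>-1}$ is bijective. So, if $\nabla w\in\Lambda$, then $w$ is locally the sum of a section of $V^{>0}$ and of a horizontal section. By descending induction and (S2), every $w_j$ belongs to $\Lambda$ and is bounded near $P$. As $\db w_j=-\Phi^*w_j$, we get $z^{\bp}w_je^{zr\bar t}\in W_-$. Now apply \eqref{eq:exact} to $w=-\sum_j\theta^jw_j$.
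\end{proof}

For $g\in G_0$ and $\gamma\in\cH_{\bar r}$, the function
\[
a_r(g,\gamma)(z)=\ip{\eta_g(z)}\gamma
\]
is therefore well defined and holomorphic near $z=0$, and it is $\CC[\theta]$-linear in $g$. For $v\in K_{\bar r}$, the forms $D'v$ and $D''v$ belong to $\cH_{\bar r}$. From $D_z\eta_g=0$ and \eqref{eq:adj} we get
\begin{equation}\label{eq:shift}
a_r(g,D'v)(z)=z\,a_r(g,D''v)(z).
\end{equation}

\subsection{A Dolbeault lemma}

\begin{proposition}\label{prop:dolbeault}
Let $\re r>0$ and $\gamma\in\cH_{\bar r}$.
\begin{enumerate}
\item If $a_r(g,\gamma)(0)=0$ for all $g\in G_0$, then $\gamma\in D'K_{\bar r}$.
\item No nonzero subspace $K\subset K_{\bar r}$ satisfies $D''K\subset D'K$.
\item If $a_r(g,\gamma)$ vanishes identically for all $g\in G_0$, then $\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the operators $D'$, $D''$ and $L$ have index $\bar r$.

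(1) By \eqref{eq:etazero}, $\gamma'$ is orthogonal to $\Gamma$. Let $(e_i)$ be a basis of $\Gamma$. The functions $a_i=h(\gamma',e_i)$ are integrable against all powers of $|t|$, and $\int a_i\bar t^{\,j}dA=0$ for all $j\ge0$. Define a section $v$ on $X$ by
\[
h(v,e_i)(t)=\frac1\pi\int\frac{a_i(s)}{\bar t-\bar s}\,dA(s)=\frac{\bar t^{\,-j}}\pi\int\frac{\bar s^{\,j}a_i(s)}{\bar t-\bar s}\,dA(s).
\]
Then $\partial v=\gamma'$. By the second expression, the mean of $|v|$ on a unit disc centred at $t$ decays faster than any power of $|t|$. The section $\gamma''-(\Phi^*-\bar r)v$ is killed by $\partial$ and has the same decay, so it vanishes. Thus $\gamma=D'v$ and $Lv=0$ on $X$. It remains to show that $v\in W$. Near infinity this is clear, since $v=(\Phi^*-\bar r)^{-1}\gamma''$ and $\partial v=\gamma'$.

\smallskip\noindent\emph{Growth at a puncture.}
Now let $(e_i)$ be a local basis as in (S3), in the coordinate $x$ obtained by translating $t$. Up to an antiholomorphic function on the disc, $h(v,e_i)$ is the Cauchy transform of $h(\gamma',e_i)$. The Stein--Weiss inequality \cite{SW58} states that, for $-1<b<0$, convolution with $|x|^{-1}$ maps $|x|^bL^2(\CC)$ to $|x|^{b+1}L^2(\CC)$. Applying it with $b=b_i-\eps$ and using (S3), we obtain
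\begin{equation}\label{eq:subexp}
\int_{|x|\ll1}|v|^2\,|x|^{\eps-2}\,dA<\infty\qquad\text{for every }\eps>0.
\end{equation}
In particular $v$, $\partial v=\gamma'$ and $\Phi^*v=\gamma''+\bar rv$ are square integrable.

\smallskip\noindent\emph{The derivative $\db v$.}
Write $x=e^{-s+iy}$ and set
\[
m(s)=\oint|v|^2dy,\quad I_1(s)=-2\re\oint h(x\partial v,v)\,dy,\quad I_2(s)=-2\re\oint h(\bar x\db v,v)\,dy,
\]
so that $m'=I_1+I_2$. The two expressions of $Lv=0$ give
\[
I_1'=4\oint|x|^2\bigl(|\partial v|^2+|\Phi^*v|^2\bigr)dy+O(\epsilon),\qquad
I_2'=4\oint|x|^2\bigl(|\db v|^2+|\Phi v|^2\bigr)dy+O(\epsilon).
\]
Here $\epsilon(s)=e^{-s}m(s)$, which is integrable by \eqref{eq:subexp}. Hence $I_1$ is bounded. By the Cauchy--Schwarz inequality, $I_2'\ge I_2^2/m-C\epsilon$.

Suppose that $\db v\notin L^2$. Then $I_2\to+\infty$. For large $s$ we get $(-1/I_2)'\ge1/m-C\epsilon$, so $1/m$ is integrable. Next,
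\[
\bigl(\log(I_2/m)\bigr)'\ge-C\epsilon-|I_1|/m,
\]
and the right-hand side is integrable. So $I_2/m\ge\delta$ for some $\delta>0$. Then $(\log m)'\ge\delta-|I_1|/m$, and $m\ge ce^{\delta s}$ with $c>0$. This contradicts \eqref{eq:subexp}, and (1) is proved.

\smallskip
(2) Otherwise the endomorphism $(D')^{-1}D''$ of $K$ has an eigenvector $v$. So $D_zv=0$ for some $z$, and $z\neq0$ since $D''$ is injective. This equation means that $v=z^{\bp}e^{\bar rt/z+z\bar r\bar t}u$ with $u\ne0$ horizontal. By (S1), $|u|$ is bounded below by a power of $|t|$ at infinity, and the exponential has modulus $\ge1$ on a half-plane. This is incompatible with $v\in W_+$.

(3) Let $K$ be the space of those $v\in K_{\bar r}$ for which $a_r(\cdot,D'v)$ vanishes identically. By \eqref{eq:shift} and (1), we have $D''K\subset D'K$, so $K=0$ by (2). But $\gamma\in D'K$ by (1).
\end{proof}

\subsection{Factorization of the gluing matrix}
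For $r\notin Z$ and $g\in G_0$, set $A_r(g)(z)=\Pi_r\eta_g(z)\in\cH_r$. This is well defined near $z=0$ by Lemma~\ref{lem:welldef}.

\begin{proposition}\label{prop:factor}
The function $A_r(g)(z)$ extends holomorphically to all $z\in\CC$ and $r\notin Z$. For $g,n\in G_0$ and $z\neq0$,
\begin{equation}\label{eq:factor}
C_{r^2}(g,n)(z/r)=\ip{A_r(g)(z)}{A_{\bar r}(n)(-1/\bar z)}.
\end{equation}
For every $z\in\CC$, the vectors $A_r(g_i)(z)$ form a basis of $\cH_r$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dolbeault}(1), no nonzero element of $\cH_{\bar r}$ is orthogonal to all the $A_r(g_i)(0)$. So these vectors span $\cH_r$, and $\dim\cH_r\le\mu$. As the images of the projectors $\Pi_r$, the spaces $\cH_r$ form a holomorphic vector bundle on the complement of $Z$, which is connected.

\smallskip\noindent\emph{The differential equation in $z$.}
Put $\bP\alpha=((\bp+1)\alpha',\bp\alpha'')$. Define
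\[
\cN=z\partial_z-\bp+rt/z-zr\bar t
\]
on sections depending on $z$, and use the same formula on pairs with $\bP$ in place of $\bp$. One checks that $\cN D_z=D_z\cN$. Since $t\theta^j=\theta^jt+j\theta^{j+1}$ on $G$, we also have $\cN\eta_g=(r/z)\eta_{tg}-\eta_g$. Apply $\Pi_r\cN$ to the decomposition \eqref{eq:hodge} of $\eta_g$, enlarging $\kappa$ slightly to absorb the factors $t$ and $\bar t$. We obtain
\[
\bigl(z\partial_z+\Pi_r(-\bP+rt/z-zr\bar t)\bigr)A_r(g)=(r/z)A_r(tg)-A_r(g).
\]
So the matrix $A$ of $A_r$ satisfies an equation $z\partial_zA=U_1A+AU_2$, where $U_1$ and $U_2$ are Laurent polynomials in $z$ with coefficients holomorphic in $r$. Hence $A$ extends to all $z\in\CC$, and its rank is constant on $\CC^*$.

\smallskip\noindent\emph{The pairing.}
Both sides of \eqref{eq:factor} are holomorphic in $(r,z)$, so we may assume $r>0$ and $|z|=1$. Then $\tau=r/z$ and $\bar\tau=rz$. By sesquilinearity we may also assume that $g=m$ and $n$ belong to $\Lambda$.

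Put $\zeta=\eta_n(-z)$. Formally, $\ip{\eta_m(z)}\zeta$ is the Fourier integral of $k(m,n)$. To make it converge, take the cut-off $\psi$ of Lemma~\ref{lem:weights} and set
\[
w=-\sum_{j<N}\theta^j\nabla^jm,\qquad\widetilde\eta=\eta_m(z)-r^{-1}D_z\bigl(z^{\bp}\psi w\,e^{zr\bar t}\bigr).
\]
By \eqref{eq:exact}, $\widetilde\eta=(\theta^Nz^{\bp}(\nabla^Nm)e^{zr\bar t},0)$ near infinity. By (S2), $|\nabla^Nm|=O(|t|^{N_0-N})$ with $N_0$ independent of $N$. Consider
\[
\rho=-\re(zr\bar t)+N_1\log(R^2+|t|^2).
\]
Taking first $N_1$ large, and then $N$ and $R$ large, we get a weight with $\zeta\in L^2_{-\rho}$ and $\widetilde\eta\in L^2_\rho$. With $u=k(\psi w,n)$, we have
\[
\ip{\widetilde\eta}\zeta=\int\bigl(k(m,n)-(\theta\partial_t-1)u\bigr)e^{\bar t\bar\tau-t\tau}\,dA/\pi .
\]
The derivatives $\partial_t^ju$ are integrable for large $j$, so the Fourier transform of $u$ is continuous away from the origin. The transform of $(\theta\partial_t-1)u$ therefore vanishes at $\tau=1/\theta$, and $\ip{\widetilde\eta}\zeta=\widehat k(m,n)(\tau)$.

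On the other hand, $D_{-z}\zeta=0$ and \eqref{eq:adj} show that $\zeta$ is orthogonal to $D_zW_\rho$. By \eqref{eq:hodge},
\[
\ip{\widetilde\eta}\zeta=\ip{\Pi_r\widetilde\eta}\zeta=\ip{\Pi_r\eta_m(z)}{\Pi_r\zeta}.
\]
This is \eqref{eq:factor}.

Since $C_\beta$ is invertible, \eqref{eq:factor} forces $\dim\cH_r=\mu$. So $A$ is invertible at $z=0$, hence near $z=0$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
If $r\notin Z$, then \eqref{eq:factor} is a factorization $C^+C^-$, so $\cT_{r^2}$ is trivial. With $\alpha_i(r)=A_r(g_i)(0)$, it also gives
\begin{equation}\label{eq:gram}
h_{r^2}(g_i,g_j)=\ip{\alpha_i(r)}{\alpha_j(\bar r)},\qquad
a_r(g_i,\alpha_j(\bar r))(z)=\bigl(C^+(z/r)\,C^-(\infty)\bigr)_{ij}.
\end{equation}

Conversely, suppose that $r_0\in Z$ and that $\cT_{r_0^2}$ is trivial. By continuity, \eqref{eq:factor} gives $\overline{C_{r^2}(g,n)(z/r)}=C_{\bar r^2}(n,g)(-1/\bar z\bar r)$ for all $r$. So $\cT_{\bar r_0^2}$ is trivial too.

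The form $\eta_g(0)-D''\bigl(\psi(\Phi-r)^{-1}r^{\bp}e\bigr)$ has compact support in $\CC$ and has the same projection as $\eta_g(0)$. Hence $\alpha_j(r)$ is meromorphic in $r$, with values in $L^2_+$. Suppose that it has a pole at $\bar r_0$, and let $\gamma\in\cH_{\bar r_0}\smallsetminus\{0\}$ be the leading coefficient. The right-hand side of the second formula in \eqref{eq:gram} stays bounded as $r\to r_0$, so $a_{r_0}(\cdot,\gamma)$ vanishes identically. This contradicts Proposition~\ref{prop:dolbeault}(3). Thus the $\alpha_j$ are holomorphic at $\bar r_0$, and in the same way at $r_0$. So \eqref{eq:gram} holds at $r_0$.

By Proposition~\ref{prop:dolbeault}(1) and (2), there is $v\in K_{\bar r_0}$ such that $a_{r_0}(\cdot,D''v)(0)\ne0$. As $h_{r_0^2}$ is nondegenerate, there is a nontrivial linear combination $\gamma$ of the $\alpha_j(\bar r_0)$ with $a_{r_0}(\cdot,\gamma-D''v)(0)=0$. Then $\gamma=D''v+D'v'$ for some $v'\in K_{\bar r_0}$. By \eqref{eq:adj}, $\gamma$ is orthogonal to $\cH_{r_0}$, hence to all the $\alpha_i(r_0)$. This contradicts the nondegeneracy of $h_{r_0^2}$.
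\end{proof}

\subsection{Positivity}
Let $r\notin Z$ and $g\in G_0\smallsetminus\theta G_0$. Put $\alpha(r)=A_r(g)(0)$, which is nonzero, and $\xi=r^{1-\bP}\alpha(r)$. We have
\[
D''_r\,r^{\bp}=r^{\bP}D''_1,\qquad\eta_g(0)=r^{\bP-1}(e,0).
\]
So \eqref{eq:hodge} at $z=0$ shows that $\xi\in(e,0)+D_1''W_-$, and the same holds for $\bar r^{1-\bP}\alpha(\bar r)$. Hence $\alpha(\bar r)-\bar r^{\bP-1}\xi$ lies in $D''_{\bar r}W_-$, which is orthogonal to $\alpha(r)$. Let $\xi_j$ be the component of $\xi$ on which $\bP=j$. By \eqref{eq:gram},
\begin{equation}\label{eq:cone}
\beta\,h_\beta(g,g)=\sum_{j=0}^{\ell+1}\beta^j\|\xi_j\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(2)}]
Proposition~\ref{prop:sector} gives $r\notin Z$. After multiplication by $\beta^{-(\ell+1)/2}$, each term of \eqref{eq:cone} has nonnegative real part. All the coefficients $\beta^{j-(\ell+1)/2}$ have positive real part, except when $|\arg\beta|=\pi/(\ell+1)$ and $j\in\{0,\ell+1\}$. This can only happen for $\ell\ge1$.

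If the real part of the sum vanished in that case, then $\alpha(r)=(\alpha',\alpha'')$ would have $\alpha'$ in $H^\ell$ and $\alpha''$ in $H^0$. The equation $\db\alpha'=-r\alpha''$ would give $\alpha''=0$, and then $(\Phi^*-r)\alpha'=0$ would give $\alpha'=0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pick}]
By \eqref{eq:cone}, $\beta h_\beta(g,g)$ is a holomorphic function of $s=\beta^{\ell+1}\in\CC\smallsetminus\RR_{\le0}$ which is positive for $s>0$ and has nonnegative imaginary part for $\im s>0$. Such a function has a unique representation of the stated form \cite[Chap.~6]{SSV12}. By uniqueness, the measure is a Hermitian form in $g$.
\end{proof}

\section{Optimality of the sector}\label{sec:optimal}

We now prove the first half of Theorem~\ref{th:main}(3). Let $\ell\ge1$ and $\varphi_0\in(\omega,\pi/2)$. The set $Z$ is stable under conjugation, and pulling back by $t\mapsto\lambda t$, with $\lambda>0$, multiplies it by $\lambda$. By Theorem~\ref{th:criterion}, it is therefore enough to find a variation with Hodge numbers $(1,\dots,1)$ for which $Z$ meets the ray $\arg r=\varphi_0$.

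\subsection{The model}
Let $\Delta$ be the open unit disc. For $c>0$, consider on $H^1_0(\Delta)^{\ell+1}$ the operator
\[
\cL_{r,c}=-\partial_t\partial_{\bar t}+c^2+r^2-rcJ .
\]
Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\partial_t\partial_{\bar t}$. The operator fails to be invertible exactly at the points $r=c\cos j\omega\pm i(\lambda_q+c^2\sin^2j\omega)^{1/2}$. Among them is
\[
r(c)=c\cos\omega+i(\lambda_1+c^2\sin^2\omega)^{1/2},
\]
whose argument decreases strictly from $\pi/2$ to $\omega$ as $c$ goes from $0$ to $\infty$.

Choose $c_0$ with $\arg r(c_0)=\varphi_0$. Then choose a small closed disc $\DD\subset\{\re r>0\}$ centred at $r(c_0)$ and a small interval $I=[c_-,c_+]$ with $c_-<c_0<c_+$. We can arrange that, for $c\in I$, the point $r(c)$ lies in the interior of $\DD$ and is the only point of $\DD$ at which $\cL_{r,c}$ is not invertible.

\subsection{Construction of the variations}
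Given real functions $u_0,\dots,u_\ell$, let $H^p$ be the trivial holomorphic line bundle with a frame $e_p$ such that $|e_p|^2=e^{-u_p}$, and set $\Phi e_p=ce_{p-1}$. Put $B_p=c^2e^{u_p-u_{p-1}}$ for $1\le p\le\ell$, and $B_0=B_{\ell+1}=0$. Then $B_p$ is the squared norm of $\Phi$ on $H^p$, and \eqref{eq:flat} becomes the Toda system
\begin{equation}\label{eq:toda}
\partial_t\partial_{\bar t}u_p=B_p-B_{p+1}.
\end{equation}

\subsubsection*{A smooth approximate solution}
Choose smooth functions $u_p$, depending smoothly on $c\in I$, such that
\[
u_p=0\quad\text{for }|t|\le3/2,\qquad u_p=(\ell-2p)\log(|t|^2-1)+\kappa_p\quad\text{for }|t|\ge2.
\]
The constants are taken so that $c^2e^{\kappa_p-\kappa_{p-1}}=p(\ell+1-p)$. For $|t|\ge2$ we have $B_p=p(\ell+1-p)(|t|^2-1)^{-2}$, and \eqref{eq:toda} holds. So the error $\sigma_p=B_p-B_{p+1}-\partial_t\partial_{\bar t}u_p$ is supported in $|t|\le2$. On $|t|\le3/2$, it equals $-c^2$ for $p=0$, equals $c^2$ for $p=\ell$, and vanishes otherwise.

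\subsubsection*{Concentrating the error at punctures}
Let $P_n=n^{-1}\ZZ[i]\cap\{|t|\le3\}$. Define an atomic measure $\sigma_{p,n}$ by placing at each $a\in P_n$ the integral of $\sigma_p$ over the square of side $1/n$ centred at $a$. Put $y_p=\frac2\pi\log|t|*(\sigma_p-\sigma_{p,n})$, so that $\partial_t\partial_{\bar t}y_p=\sigma_p-\sigma_{p,n}$.

The part of $\sigma_p-\sigma_{p,n}$ coming from one square has total mass zero. Its potential is $O(n^{-3}/|t-a|)$ for $|t-a|\ge2/n$, and it is $O\bigl(n^{-2}(1+|\log(n|t-a|)|)\bigr)$ otherwise. Summing over $a$, we get
\[
|y_p(t)|\le\frac Cn+\frac C{n^2}\log^+\frac1{n\dist(t,P_n)} .
\]
Hence $e^{|y_p|}\to1$ in $L^q(\PP^1)$ for every $q<\infty$, uniformly in $c$.

We look for a solution of \eqref{eq:toda} off $P_n$ of the form $u_{p,n}=u_p+y_p+v_p$. It suffices to solve
\[
\partial_t\partial_{\bar t}v_p=(B_{p,n}-B_p)-(B_{p+1,n}-B_{p+1}),\qquad B_{p,n}=B_p\,e^{y_p-y_{p-1}}\,e^{v_p-v_{p-1}}.
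\]
For $1\le p\le\ell$, the form $B_p\,dA$ is a smooth area form on $\PP^1$. We thus regard this as an equation for $v$ in the Sobolev space $H^2(\PP^1)^{\ell+1}\subset C^0(\PP^1)^{\ell+1}$, with $\sum_pv_p=0$. The functions $e^{y_p-y_{p-1}}\in L^2(\PP^1)$ are parameters. When they equal $1$, $v=0$ is a solution. The linearization there is elliptic and self-adjoint, with quadratic form
\[
-\int\Bigl(\sum_p|\partial_tv_p|^2+\sum_pB_p(v_p-v_{p-1})^2\Bigr)dA .
\]
It is therefore invertible on $\{\sum_pv_p=0\}$. For large $n$, the implicit function theorem gives a solution $v$, which is continuous in $c$ and tends to $0$ uniformly as $n\to\infty$. It is smooth off $P_n$ by elliptic regularity.

We have obtained a variation on $\CC\smallsetminus P_n$. As $n\to\infty$, the functions $e^{\pm u_{p,n}}$ tend to $1$ in every $L^q(\Delta)$, and the $B_{p,n}$ are bounded in $L^2(\CC)$. We can fix $R\ge8$ such that, for all large $n$ and all $c\in I$,
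\begin{equation}\label{eq:far}
|\Phi|\le\tfrac14\min_{r\in\DD}\re r\qquad\text{for }|t|\ge R/2 .
\end{equation}

\subsubsection*{The wall}
Let $Q_n$ be the set of points of $n^{-1}(\ZZ[i]+\frac{1+i}2)$ in the annulus $1\le|t|\le R$. We tensor the variation with the unitary local system of rank one on $\CC\smallsetminus Q_n$ having monodromy $-1$ around each point of $Q_n$. This local system is trivial on $\Delta$. Denote the resulting variation by $H_{n,c}$, its operator by $L_{r,n,c}$, and its set $Z$ by $Z_{n,c}$.

\subsection{Convergence to the model}
On $\Delta$ we identify $H_{n,c}$ with $\CC^{\ell+1}$ by the frames $e_p/|e_p|$. We say that sections $f_n$ \emph{converge} to $f\in L^2(\Delta)^{\ell+1}$ if they do so in $L^2(\Delta)$ and if their $L^2$ norms on $\CC\smallsetminus\Delta$ tend to zero.

\begin{lemma}\label{lem:conv}
Let $r_n\to r$ in $\DD$ and $c_n\to c$ in $I$, along some sequence $n\to\infty$. Let $f_n\in W$ be bounded in $L^2$, and assume that $g_n=L_{r_n,n,c_n}f_n$ lies in $L^2$ and converges to $g$. Then a subsequence of $(f_n)$ converges to some $f\in H^1_0(\Delta)^{\ell+1}$ with $\cL_{r,c}f=g$.
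\end{lemma}

\begin{proof}
The real part of $r_n^{-1}\ip{g_n}{f_n}$ is at least $\delta E(f_n)-2E(f_n)^{1/2}\|f_n\|$ for a fixed $\delta>0$. So $E(f_n)$ is bounded, and $|f_n|$ is bounded in $H^1(\CC)$. After extraction, $|f_n|\to F$ weakly in $H^1$ and strongly in $L^2_{\mathrm{loc}}$.

\smallskip\noindent\emph{The annulus.}
For $a\in Q_n$, the disc of radius $1/4n$ centred at $a$ contains no other puncture. The integral of the curvature of $H^p$ over any part of it is $O(1/n)$. So, for large $n$, the holonomy of $D_h$ on $H^p$ along the circle $|t-a|=s\le1/4n$ has argument at distance $\ge\pi/2$ from $2\pi\ZZ$. Fourier expansion on this circle gives $\oint|f_n|^2\le16s^2\oint|D_hf_n|^2$. The integral of $|f_n|^2$ over the union of the discs is therefore $O(n^{-2})$. The indicator function of this union converges weakly to $\pi/16$ on the annulus. Hence $F=0$ on $1\le|t|\le R$.

\smallskip\noindent\emph{The exterior.}
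Let $\chi$ be a cut-off which vanishes for $|t|\le R/2$ and equals $1$ for $|t|\ge R$. The real part of $r_n^{-1}\ip{g_n}{\chi^2f_n}$, together with \eqref{eq:far}, gives
\begin{equation}\label{eq:tail}
\|\chi f_n\|^2\le C\bigl(\|f_n\,d\chi\|+\|\chi g_n\|\bigr).
\end{equation}
The right-hand side tends to zero. Thus $f_n\to0$ in $L^2(\CC\smallsetminus\Delta)$, and $F\in H^1_0(\Delta)$.

\smallskip\noindent\emph{The disc.}
For $p\ge1$, the masses of $\sigma_{p,n}$ in $\Delta$ are nonnegative, so the holomorphic frame $e_p$ is locally bounded on $\Delta$. Hence $\chi e_p\in W$ for every $\chi\in C^\infty_c(\Delta)$. Put $b_p=|e_p|$ and $\tilde f_{n,p}=f_{n,p}/b_p$. Testing the equation against $\chi e_p$ gives
\begin{multline*}
\int b_p^2\,\partial_{\bar t}\tilde f_{n,p}\,\overline{\partial_{\bar t}\chi}\\
+\int b_p\Bigl((B_{p,n}+r_n^2)f_{n,p}-r_nB_{p+1,n}^{1/2}f_{n,p+1}-r_nB_{p,n}^{1/2}f_{n,p-1}-g_{n,p}\Bigr)\bar\chi=0 .
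\end{multline*}
For $p=0$ the masses are nonpositive, and the antiholomorphic frame $e^{u_{0,n}}e_0$ is locally bounded. We use it together with the second expression in \eqref{eq:energy}. This gives the same identity, where now $b_0=|e_0|^{-1}$, $\partial_t$ replaces $\partial_{\bar t}$, and the potential term is $B_{1,n}$.

The functions $f_{n,p}$ are bounded in every $L^q(\Delta)$, and $b_p^{\pm1}\to1$ in every $L^q(\Delta)$. Moreover $b_p\partial_{\bar t}\tilde f_{n,p}$ is bounded in $L^2$ (with $\partial_t$ if $p=0$). So $\tilde f_{n,p}$ is bounded in every $L^q(\Delta)$, and its $\partial_{\bar t}$-derivative is bounded in $L^{3/2}(\Delta)$. The punctures are removable for this derivative, since $q>2$ is allowed. By elliptic estimates, a subsequence of $f_{n,p}$ converges in $L^2(\Delta)$ to some $f_p$, with $\partial_{\bar t}f_p\in L^2$ (respectively $\partial_tf_0\in L^2$). As $B_{p,n}\to c^2$ in every $L^q(\Delta)$ for $1\le p\le\ell$, the identities above pass to the limit and give $\cL_{r,c}f=g$ in $\Delta$.

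Finally, $|f|=F\in H^1_0(\Delta)$, so $f/(1-|t|)\in L^2$ by Hardy's inequality. Take cut-offs $\chi_j$ which tend to $1$ and satisfy $|d\chi_j|\le C/(1-|t|)$. Then $\partial_{\bar t}(\chi_jf_p)$ and $\partial_t(\chi_jf_0)$ converge in $L^2$. For compactly supported functions, either derivative controls the whole gradient in $L^2$. Hence $f\in H^1_0(\Delta)^{\ell+1}$.
\end{proof}

The lemma has two consequences.
\begin{itemize}
\item[(a)] If $r_n\in Z_{n,c_n}\cap\DD$ and $c_n\to c$, then $r_n\to r(c)$. Indeed, one applies the lemma with $g_n=0$ and $\|f_n\|=1$.
\item[(b)] For each $c\in I$, the set $Z_{n,c}$ meets $\DD$ when $n$ is large. Indeed, by the lemma, the norm of $L_{r,n,c}^{-1}$ on $L^2$ is bounded for $r\in\partial\DD$ and $n$ large. Suppose that $Z_{n,c}\cap\DD$ is empty for infinitely many $n$. For these $n$, the maximum principle extends the bound to $r=r(c)$. The lemma then shows that $\cL_{r(c),c}f=g$ is solvable for every $g\in L^2(\Delta)^{\ell+1}$, which is false.
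\end{itemize}

\subsection{End of the proof of the main theorem}
By (a) and (b), we can fix $n$ with the following properties. No $Z_{n,c}$ with $c\in I$ meets $\partial\DD$. The set $Z_{n,c_-}\cap\DD$ is nonempty and lies in $\{\arg r>\varphi_0\}$. The set $Z_{n,c_+}\cap\DD$ lies in $\{\arg r<\varphi_0\}$.

For this fixed $n$ and $c_j\to c$, the analogue of Lemma~\ref{lem:conv} holds, with $L_{r,n,c}$ as limit operator and ordinary convergence in $L^2(X)$. Indeed, in the unitary frames, the connections and Higgs fields converge in $C^\infty_{\mathrm{loc}}(X)$. The energies are bounded as before, so a subsequence converges in $L^2_{\mathrm{loc}}(X)$. No mass concentrates at the punctures, by the $H^1$ bound on $|f_j|$. None escapes to infinity, by \eqref{eq:tail} applied to dilates of $\chi$. The limit belongs to $W$ and satisfies the equation on $X$, which suffices because $C_c^\infty(X,H)$ is dense in $W$.

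Suppose now that no $Z_{n,c}$ meets the ray $\arg r=\varphi_0$. Then no $Z_{n,c}$ meets the boundary of the half-disc $\DD^+=\DD\cap\{\arg r\ge\varphi_0\}$. The set of $c\in I$ for which $Z_{n,c}$ meets $\DD^+$ is closed, by the argument of (a), and open, by the argument of (b). It contains $c_-$ but not $c_+$. This contradicts the connectedness of $I$, and Theorem~\ref{th:main} is proved.\qed

\section{Application to cohomologically tame functions}\label{sec:tame}

Let $f$ be a cohomologically tame function on a smooth affine variety of dimension $n+1$, for instance a convenient nondegenerate Laurent polynomial. Equip its Brieskorn lattice $G_0$ with the pairing of \cite[Th.~4.10]{Sab08}, and define $\cT_\beta$ as in \S\ref{sec:basic}. That theorem gives purity for $\beta>0$.

\begin{theorem}
The bundle $\cT_\beta$ is trivial for every $\beta\in\CC\smallsetminus\RR_{\le0}$ with $|\arg\beta|\le2\pi/(n+2)$. In particular, the $tt^*$ metric along the rescalings of $f$ extends holomorphically and without degeneration to this sector.
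\end{theorem}

\begin{proof}
By \cite[Lemmas 4.7 and 4.11, and the proof of Th.~4.10]{Sab08}, the lattice $G_0$ and its pairing come from a polarized Hodge module on the affine line. This module is the direct sum of summands supported at points and of the minimal extension of a variation. The fibres of the variation are the primitive parts of the intersection cohomology, in degree $n$, of projective varieties of dimension $n$. After a shift it therefore has length $\le n$. We conclude by Theorem~\ref{th:main}(1) and Example~\ref{ex}(1).
\end{proof}

The variations of \S\ref{sec:optimal} are not constructed from functions, and we do not claim that this last sector is optimal within the class of tame functions.

\end{document}
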